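# Only windows break: the convergent subgroups of a degenerating sequence of discrete groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ohshika disproved the second half of Thurston's "broken windows only" theorem and gave a replacement for pared 3-manifolds with incompressible boundary. We prove a broken windows theorem for every finitely presented torsion-free discrete group, in every dimension and in variable negative curvature. In particular, incompressibility is not needed. For pared manifolds with incompressible boundary we sharpen Ohshika's statement, correct it at rank-two cusps, and determine exactly when Thurston's original statement is true.

## 1. Introduction

### Known results

Let $(M,P)$ be a pared 3-manifold with $\partial M\setminus P$ incompressible. The first half of Thurston's theorem [T3, Theorem 0.1] says that the fundamental group of each component of the complement of the window stays bounded over $AH(M,P)$. The second half is the following assertion.

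> **(T)** Every sequence in $AH(M,P)$ has a subsequence for which there is a sub-bundle $X$ of the window, over an incompressible subsurface of its base, with this property: the subsequence converges up to conjugacy on every subgroup conjugate into the fundamental group of a component of $M\setminus X$, and has no convergent subsequence on any other subgroup.

Thurston proved the surface group case in [T2, Theorem 6.2]. Canary, Minsky and Taylor [CMT, Theorem 5.5] obtained convergence off a family of annuli after changing markings. The first half was strengthened in [BMNS] and [BBCM]. See [L] for a survey.

Ohshika [O] showed that (T) fails for primitive books of $I$-bundles with at least four pages. His replacement [O, Theorem 0.2] first shuffles $M$ to a homotopy equivalent manifold and then allows extra cuts along possibly singular annuli. As far as I know, this is the best existing description of the convergent subgroups.

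For general groups and in higher dimensions, the work of Morgan–Shalen, Bestvina, Paulin, Rips and Bestvina–Feighn [MS3, Be, P, BF] gives compactness when the group has no small splitting relative to subgroups already known to be bounded. When there are splittings, this does not bound their edge groups. Thurston bounded them using a branched surface built from the incompressible boundary.

### New results

Fix $n\ge2$ and $\kappa\ge1$. Call $\rho:G\to\mathrm{Isom}(Z)$ *admissible* if it is discrete and faithful and $Z$ is a complete simply connected $n$-manifold with curvature in $[-\kappa^2,-1]$. The space $Z$ may depend on $\rho$. For a subgroup $H$ with a fixed finite generating set $F$, define its *size*
$$|H|_\rho=\inf_{x\in Z}\max_{g\in F}d(x,\rho(g)x).$$
Changing $F$ changes this by a bounded factor. Write $\ell_\rho(g)$ for translation length. *Elementary* means virtually nilpotent.

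**Theorem A.** *Let $G$ be finitely presented and torsion-free, and let $(\rho_i)$ be any sequence of admissible representations. After passing to a subsequence, $G$ is the fundamental group of a finite graph of groups with elementary (possibly trivial) edge groups and with vertices of two kinds, intact and broken, such that:*

1. *Each intact vertex group $H$ is finitely generated, and $|H|_{\rho_i}$ is bounded.*
2. *Each broken vertex group is the fundamental group of a compact surface of negative Euler characteristic, and its non-trivial incident edge groups are its boundary subgroups.*
3. *Every subgroup not conjugate into an intact vertex group contains an element $g$ with $\ell_{\rho_i}(g)\to\infty$.*

When $Z=\mathbb H^n$, a further subsequence therefore converges up to conjugacy exactly on the subgroups conjugate into intact vertex groups. The theorem covers every finitely generated torsion-free Kleinian group in $\mathrm{PSL}_2(\mathbb C)$, including Schottky groups.

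The proof rests on a general form of the first half of Thurston's theorem. Let $\mathcal H=\{H_1,\dots,H_m\}$ be a finite, possibly empty, family of finitely generated subgroups. An *$\mathcal H$-tree* is a simplicial $G$-tree, without inversions and with elementary edge stabilisers, in which each $H_j$ is elliptic (fixes a point). A subgroup is *$\mathcal H$-rigid* if it is elliptic in every $\mathcal H$-tree.

**Theorem B.** *Let $G$ be finitely presented and torsion-free, and let $H$ be finitely generated and $\mathcal H$-rigid. There is a constant $C$ such that, for all admissible $\rho$,*
$$|H|_\rho\le C\Big(1+\sum_j|H_j|_\rho\Big).$$

Now return to $(M,P)$, with $\pi_1M$ non-abelian. The characteristic submanifold cuts $M$ along annuli into *bindings*, which are solid or thickened tori, and *pages*, which are $I$-bundles or acylindrical pieces. Conventions are in §6. For a binding $V$, let $k(V)$ be the number of its frontier annuli, let $C_V\le\pi_1V$ be the subgroup they carry, and put
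$$p(V)=[\pi_1V:C_V]\in\{1,2,\dots,\infty\}.$$

**Theorem C.** *Let $\rho_i\in AH(M,P)$. Pass to a suitable subsequence, and add bindings over a suitable multicurve in the bases of the $I$-bundle pages. Then one can declare some $I$-bundle pages broken, and equivariantly partition the unbroken pages around each binding of $\widetilde M$ into classes, so that the following hold.*

1. *Call the classes of the equivalence relation generated by these partitions blocks. The sequence converges up to conjugacy on every subgroup that stabilises a block, a binding, or a component of the preimage of $P$. It has no convergent subsequence on any other subgroup.*
2. *Each binding $V$ is either **shared**, meaning that every class at $\widetilde V$ is $\pi_1V$-invariant, or **free**, meaning that $\pi_1V/C_V$ permutes these classes freely. If $1<p(V)<\infty$, it is shared when the length of its core has a positive limit and free when that length tends to zero.*

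This recovers Ohshika's description with one amendment: a rank-two cusp can belong to several pieces at once. Example 6.1 shows that the amendment is necessary.

**Theorem D.** *Statement (T) holds for $(M,P)$ if and only if every binding $V$ satisfies*
$$k(V)=1,\qquad\text{or}\qquad p(V)=1\ \text{ and }\ k(V)\le3.$$

Thus (T) can already fail with two pages, where there is no cyclic order to change.

The re-marking in §4 adapts the idea of [CMT] and is related to the Rips–Sela shortening argument. Trees of cylinders, the idea of Lemma 3.2, and the product trick in Lemma 2.3 come from the work of Guirardel and Levitt [GL]. The twisting examples are variants of Ohshika's.

## 2. Tools

In §§2–5, $G$ is finitely presented and torsion-free and has an admissible representation. For a sequence $(\rho_i)$ we write $|H|_i$ and $\ell_i(g)$.

### Elementary subgroups

We use the following standard facts; for (E1)–(E3) see [Bo1, Bo2].

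- **(E1)** A subgroup of $G$ either contains a free group $F_2$ of rank two, or is elementary and finitely generated. Hence ascending chains of elementary subgroups stabilise.
- **(E2)** A non-trivial elementary subgroup lies in a unique maximal elementary subgroup, which is self-normalising.
- **(E3)** An elementary subgroup has size $0$ unless it is cyclic and generated by a loxodromic.
- **(E4)** An elementary subgroup acting on a simplicial tree fixes a point or preserves a line.

Serre's lemma says that a group $\langle g_1,\dots,g_r\rangle$ acting on an $\mathbb R$-tree is elliptic if all $g_j$ and $g_jg_k$ are. If arc stabilisers are elementary, a non-elementary subgroup fixes at most one point. Consequently:

- **(E5)** In such a tree, a subgroup of $G$ all of whose elements are elliptic is elliptic.

Indeed, if the subgroup is not finitely generated, it contains a copy of $F_2$. Each of its finitely generated subgroups containing this copy fixes the unique fixed point of the copy.

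### Limit trees

The next lemma is the construction of Bestvina and Paulin.

**Lemma 2.1.** *Let $H\le G$ be finitely generated, $\lambda_i\to\infty$ and $|H|_i=O(\lambda_i)$. Then $H$ acts on an $\mathbb R$-tree with elementary arc stabilisers, in which a finitely generated $H'\le H$ is elliptic if $|H'|_i=o(\lambda_i)$, and is not elliptic if $\liminf|H'|_i/\lambda_i>0$.*

*Proof.* Choose points $x_i$ moved $O(\lambda_i)$ by the generators of $H$, and take an ultralimit of $(Z_i,d/\lambda_i,x_i)$. This is an $\mathbb R$-tree with an $H$-action, and the last assertion is immediate.

An isometry $g$ moves the midpoint of $[x_i,gx_i]$ by at most $\ell_i(g)+O(1)$. So $\ell_i(g)=o(\lambda_i)$ makes $g$ elliptic in the limit. Serre's lemma gives the assertion about elliptic subgroups.

Suppose a free group $\langle a,b\rangle$ fixes an arc, the limit of segments $I_i$. Each of its elements moves the endpoints of $I_i$ by $o(\lambda_i)$. Since the curvature is at most $-1$, it acts on the middle half of $I_i$ as a translation by $o(\lambda_i)$, up to an error $o(1)$. Hence $[a,b]$ and $[a,b^2]$ move the midpoint by $o(1)$. They generate a free group of rank two, contradicting the Margulis lemma. ∎

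**Corollary 2.2.** *Let $\lambda_i\ge1$ and let $H$ be finitely generated. If $\ell_i(g)=O(\lambda_i)$ for each $g\in H$, then $|H|_i=O(\lambda_i)$. If $H=\langle a,b\rangle$, it suffices to check $a$, $b$ and $ab$.*

*Proof.* Otherwise $|H|_i/\lambda_i\to\infty$ along a subsequence. Lemma 2.1 at scale $|H|_i$ then contradicts Serre's lemma. ∎

An action on an $\mathbb R$-tree is *stable* if every arc contains a subarc whose subarcs all have the same stabiliser. We use Guirardel's approximation theorem [G]:

> A minimal stable action of a finitely presented group on an $\mathbb R$-tree is a limit of simplicial actions, with convergence of translation lengths. Each edge stabiliser of these actions has a normal subgroup that fixes an arc of the original tree, with virtually abelian quotient.

**Lemma 2.3.** *Suppose $G$ acts on an $\mathbb R$-tree $T$ with elementary arc stabilisers, the members of $\mathcal H$ are elliptic, and $g$ is hyperbolic. Then $g$ is hyperbolic in some $\mathcal H$-tree.*

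*Proof.* Let $R_j$ be a copy of $\mathrm{SL}_3(\mathbb Z)$. It is finitely presented, contains $F_2$, and fixes a point in every simplicial tree on which it acts. Form $\widehat G$ by amalgamating $H_j\times R_j$ to $G$ along $H_j$, for each $j$. This group is finitely presented.

In the Bass–Serre tree, replace the vertices of type $G$ by copies of $T$, attach the edges at points fixed by their stabilisers, and collapse these edges. This gives an action of $\widehat G$ on an $\mathbb R$-tree. Its arc stabilisers are conjugate into those of $T$, and it is stable by (E1).

Apply Guirardel's theorem to the minimal subtree. We get a simplicial $\widehat G$-tree in which $g$ is hyperbolic and no edge stabiliser contains $F_2$. Each $R_j$ fixes exactly one point. Since $H_j$ commutes with $R_j$, it fixes that point too. Restrict to $G$, subdividing if necessary. ∎

### Surfaces

Surfaces are compact and connected, possibly non-orientable, and have negative Euler characteristic. Give each an auxiliary hyperbolic metric with geodesic boundary. A *curve* is a non-peripheral simple closed geodesic, one-sided or two-sided. A *boundary subgroup* is the stabiliser of a component of $\partial\widetilde\Sigma$. A subgroup all of whose elements are peripheral lies in a boundary subgroup.

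We use two further standard facts; see [MS1, Theorem III.2.6] and [GL, §5].

- **(S1)** Suppose $\pi_1\Sigma$ acts on a simplicial tree with cyclic edge stabilisers, elliptic boundary subgroups, and no fixed point. Then its minimal subtree is, up to subdivision, dual to a multicurve.
- **(S2)** If $\Sigma$ is not a pair of pants, every curve is crossed by another curve. A family of curves that crosses every curve fills $\Sigma$. It therefore crosses every non-peripheral closed geodesic and every geodesic arc perpendicular to $\partial\Sigma$ at both ends.

**Lemma 2.4.** *Suppose $\partial\Sigma\ne\emptyset$. Let $\rho$ be an admissible representation of $\pi_1\Sigma$ in which the boundary components have translation length at most $\lambda$, where $\lambda\ge1$. Then $\Sigma$ has a pants decomposition whose curves have translation length at most $C_\Sigma\lambda$.*

*Proof.* All constants depend only on $\Sigma$. Triangulate $\Sigma$ with one vertex on each boundary component. Map it to $Z/\rho(\pi_1\Sigma)$, inducing $\rho$, so that boundary components go to geodesic loops of length at most $\lambda+1$, other edges go to geodesics, and triangles go to geodesic cones. Each cone has area at most $\pi$.

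Smooth the map, pull back the metric, and add a small Riemannian metric. We get a metric on $\Sigma$ with area $O(1)$ and boundary length $O(\lambda)$, in which every loop $\gamma$ has length at least $\ell_\rho(\gamma)$. Attach to each boundary circle a flat cylinder whose height equals its circumference. The inequality for loops persists, and the area is now $O(\lambda^2)$.

Consider the complete hyperbolic metric in the conformal class of the interior. The cylinders have modulus $1$, so the peripheral geodesics have length at most $\pi$. Bers' argument gives a pants decomposition of hyperbolic length $O(1)$. (Orientability is not needed. In the convex core, grow a neighbourhood of the boundary until it first touches itself. Its frontier has length at most the boundary length plus the area. Unless the surface is a pair of pants, this yields a curve of at most that length. Cut and repeat.)

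By the collar lemma, each pants curve, or its square if it is one-sided, is homotopic to the core of an annulus whose modulus is bounded below. The length–area inequality gives a representative of length $O(\lambda)$ in our original metric. ∎

## 3. Books

A *book* for $G$ is a simplicial $G$-tree $S$ with finite quotient, whose vertices are divided into *pages* and *bindings*, such that:

- every edge joins a page to a binding and has non-trivial stabiliser;
- page stabilisers are non-elementary;
- binding stabilisers are maximal elementary, and distinct bindings have distinct stabilisers.

A book comes with an invariant set of *surface pages*. For such a page $v$, the stabiliser $G_v$ is identified with $\pi_1\Sigma_v$, and each incident edge group is a boundary subgroup. Distinct edges at $v$ give distinct boundary subgroups, by (E2).

The *frame groups* of $S$ are the stabilisers of bindings and of non-surface pages, together with the boundary subgroups of surface pages. All vertex groups are finitely generated, since $G$ and the edge groups are.

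We can *cut* a surface page $v$ along a multicurve. Equivariantly replace $v$ by the tree with a binding for each lift of a curve and a surface page for each complementary region in $\widetilde\Sigma_v$. The result is again a book. Indeed, let $\langle c\rangle$ be the stabiliser of a new binding. Then $c^2$ fixes only $v$ in $S$. By (E4), the maximal elementary subgroup containing $c$ fixes $v$, so it equals $\langle c\rangle$.

Say that $G$ is *freely indecomposable relative to $\mathcal H$* if it is elliptic in every $\mathcal H$-tree with trivial edge stabilisers.

**Proposition 3.1.** *Suppose $G$ is non-elementary and freely indecomposable relative to $\mathcal H$. Then $G$ has a book in which every frame group is $\mathcal H$-rigid or non-cyclic elementary, and every non-trivial $\mathcal H$-rigid subgroup lies in a frame group.*

*Proof.* By (E1), the elementary subgroups of $G$ are exactly the slender ones. The relative JSJ theorem ([FP]; [GL, Theorems 2.20 and 6.5]) gives an $\mathcal H$-tree $J$ with finite quotient and $\mathcal H$-rigid edge groups. Each of its vertex groups is $\mathcal H$-rigid, elementary, or quadratically hanging with elementary fibre. The edge groups are non-trivial by hypothesis.

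Consider a vertex group that is neither rigid nor elementary. Its fibre is trivial by (E2), and $G$ is torsion-free. So it is a surface group $\pi_1\Sigma$ in which incident edge groups, and non-trivial intersections with conjugates of the $H_j$, are peripheral. Each boundary subgroup meets one of these non-trivially. Otherwise an essential arc with both ends on that boundary component would split $G$ freely relative to $\mathcal H$.

Thus boundary subgroups are rigid, and $\Sigma$ is not a pair of pants, by Serre's lemma. By (S2), any non-peripheral element is hyperbolic in a refinement of $J$ along a curve. So non-trivial rigid subgroups of $\pi_1\Sigma$ lie in boundary subgroups.

Now form the tree of cylinders. For a maximal elementary subgroup $E$ containing an edge group, let $Y_E$ be the union of the edges fixed by non-trivial elements of $E$. By (E2), these sets partition the edges of $J$.

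Each $Y_E$ is connected. If $E$ fixes a vertex, the path from an edge $e\subset Y_E$ to that vertex is fixed by $G_e$. Otherwise $E$ preserves a line, which is fixed pointwise by the squares of its elliptic elements, and we use the path to that line.

A vertex lying in two such subtrees has non-elementary stabiliser. So the incidence graph between non-elementary vertices and the subtrees $Y_E$ is a tree. The stabiliser of $Y_E$ is $E$, so this tree is a book. Take the non-rigid pages as surface pages. A cyclic $E$ contains an edge group of $J$ with finite index, and is therefore rigid. Finally, a rigid subgroup fixes a vertex of $J$, and every elementary vertex group of $J$ lies in some $E$. This gives the last assertion. ∎

**Lemma 3.2.** *Let $S$ be a book. Let $T$ be a simplicial $G$-tree with elementary edge stabilisers in which all vertex groups of $S$ are elliptic. For a page $v$, let $f(v)$ be the unique point of $T$ fixed by $G_v$. If $h$ is hyperbolic in $S$ and elliptic in $T$, then $f$ is constant on the pages of the axis of $h$.*

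*Proof.* Write the axis as $\dots,v_0,w_1,v_1,w_2,\dots$, with pages $v_j$. Choose a vertex $y_j\in T$ fixed by $G_{w_j}$. The segment $I_j=[f(v_{j-1}),f(v_j)]$ lies in $[f(v_{j-1}),y_j]\cup[y_j,f(v_j)]$. Each of its edges is therefore fixed by a non-trivial element of $G_{w_j}$.

By (E2), distinct segments $I_j$ have no common edge. Their concatenation is thus a geodesic. If some $I_j$ were non-degenerate, $h$ would translate along this geodesic. ∎

## 4. Proof of Theorem B

**Lemma 4.1 (re-marking).** *Let $S$ be a book whose surface pages have non-empty boundary. Suppose $\lambda_i\ge1$ and every frame group has size $O(\lambda_i)$ under $\rho_i$. After passing to a subsequence, there are:*

- *automorphisms $\alpha_i$ of $G$, each restricting to a conjugation on every frame group;*
- *a book $S'$, obtained by cutting the surface pages of $S$ into pairs of pants.*

*These have the following property. Put $\sigma_i=\rho_i\circ\alpha_i$, and call a binding $w$ of $S'$ thin if $|G_w|_{\sigma_i}\to0$. Let $S''$ be obtained from $S'$ by collapsing all edges at non-thin bindings. Then every vertex group of $S''$ has size $O(\lambda_i)$ under $\sigma_i$.*

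*Proof.* Lemma 2.4 gives pants decompositions of the surface pages with lengths $O(\lambda_i)$. A surface has finitely many pants decompositions up to homeomorphisms fixing its boundary pointwise. Such a homeomorphism extends to an automorphism of $G$ that is a conjugation on each frame group and on each page in another orbit.

After precomposing and passing to a subsequence, we may therefore assume that the pants decompositions do not depend on $i$. They define $S'$. By Corollary 2.2, all vertex groups of $S'$ have size $O(\lambda_i)$.

Pass to a subsequence along which the sizes of the binding groups converge in $[0,\infty]$. By (E3), an edge at a non-thin binding has stabiliser $\langle c\rangle$ with
$$\varepsilon\le\ell_i(c)=O(\lambda_i)$$
for some $\varepsilon>0$ and all large $i$. We collapse these edges one orbit at a time, keeping all vertex groups of size $O(\lambda_i)$. We suppress the current representation from the notation.

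Let $[u,u']$ be such an edge of the current tree. Choose points $x_i$ and $x_i'$ moved $O(\lambda_i)$ by the generators of $G_u$ and $G_{u'}$ respectively. If $u'=tu$ for some $t\in G$, take $x_i'=tx_i$.

If $x$ is at distance $r$ from the axis of $c$ and $D=d(x,cx)<r$, then projecting $[x,cx]$ to the axis gives
$$\varepsilon\le D/\cosh(r-D).$$
Hence $x_i$ and $x_i'$ are both within $O(\lambda_i)$ of the axis. Since $\ell_i(c)=O(\lambda_i)$, there are integers $k_i$ with
$$d(x_i,c^{k_i}x_i')=O(\lambda_i).$$

Precompose with the Dehn twist by $c^{k_i}$ along this edge. It is the identity on $G_u$. In the amalgam case it conjugates $G_{u'}$ by $c^{k_i}$, and in the HNN case it sends $t$ to $c^{k_i}t$. The generators of the merged vertex group, $\langle G_u,G_{u'}\rangle$ or $\langle G_u,t\rangle$, now move $x_i$ by $O(\lambda_i)$.

The twist is a conjugation on every vertex group of the current tree, so it preserves all earlier estimates. After finitely many steps we reach $S''$. ∎

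*Proof of Theorem B.* We may assume $H\ne1$. It is conjugate into a factor of a Grushko decomposition relative to $\mathcal H$. This factor is finitely presented, and its splittings relative to the conjugates of the $H_j$ that it contains extend to $\mathcal H$-trees for $G$. So we may assume that $G$ is freely indecomposable relative to $\mathcal H$.

If $G$ is elementary, then either $|H|_\rho=0$ for all $\rho$, or $G$ is cyclic and some $H_j$ has finite index. In both cases we are done. Otherwise take the book $S$ of Proposition 3.1. Since $H$ lies in a frame group, $S$ is not a single closed surface page. So all its surface pages have boundary.

Suppose the theorem fails. Choose $\rho_i$ with $|H|_i/a_i\to\infty$, where $a_i=1+\sum_j|H_j|_i$. Fix representatives of the finitely many conjugacy classes of frame groups, and let $\lambda_i$ be the largest of their sizes. Then $\lambda_i/a_i\to\infty$. After passing to a subsequence, $\lambda_i=|R|_i$ for one frame group $R$. By (E3) and Proposition 3.1, $R$ is $\mathcal H$-rigid.

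Apply Lemma 4.1. Each $H_j$ lies in a frame group, so
$$|R|_{\sigma_i}=\lambda_i,\qquad |H_j|_{\sigma_i}=o(\lambda_i).$$
The group $R$ fixes a vertex $u$ of $S''$, and $|G_u|_{\sigma_i}=O(\lambda_i)$. Lemma 2.1 gives an action of $G_u$ on an $\mathbb R$-tree $T$ in which $R$ is not elliptic. The edge groups at $u$ are elliptic in $T$, because they lie in thin binding groups. So are all conjugates of the $H_j$ contained in $G_u$.

Replace each vertex in the orbit of $u$ by a copy of $T$, attaching the edges equivariantly at points fixed by their stabilisers. We obtain an action of $G$ on an $\mathbb R$-tree with elementary arc stabilisers. Every $H_j$ is elliptic and, by Serre's lemma, some $g\in R$ is hyperbolic. Lemma 2.3 makes $g$ hyperbolic in an $\mathcal H$-tree. This contradicts the rigidity of $R$. ∎

## 5. Proof of Theorem A

Pass to a subsequence such that $\ell_i(g)$ converges in $[0,\infty]$ for every $g\in G$. Call $g$ *bounded* if the limit is finite, and call a subgroup *bounded* if all its elements are. By Corollary 2.2, a finitely generated $H$ is bounded exactly when $|H|_i$ is bounded.

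Suppose first that $G$ has a book with bounded frame groups. Cut each surface page along a maximal multicurve consisting of bounded curves, and call the resulting book $S$. Call a surface page of $S$ *broken* if it is not a pair of pants. By maximality, it contains no bounded curve. Call all other pages *intact*. The stabilisers of intact pages and of bindings are bounded.

Two intact pages $v,v'$ are *linked* if they are adjacent to a common binding and $\langle G_v,G_{v'}\rangle$ is bounded. A *block* is a class of the equivalence relation on intact pages generated by linking.

For each block or broken page, take the union of the closed stars of its pages. These subtrees cover $S$, and two of them meet in at most one vertex, which is a binding. Hence their incidence graph with the bindings is a $G$-tree $S^*$. It has finite quotient and elementary edge stabilisers, so its vertex groups are finitely generated.

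**Proposition 5.1.** *A non-trivial subgroup is bounded if and only if it stabilises a block, stabilises a binding, or lies in a boundary subgroup of a broken page.*

*Proof.* Let $K$ be the stabiliser of a block, and suppose $K$ is unbounded. Lemma 2.1 at scale $|K|_i$ gives a tree on which $K$ has no fixed point. The group of each page in the block fixes a unique point of this tree, and linked pages give the same point. So the whole block gives one point, which is fixed by $K$. This contradiction proves the "if" direction.

For the converse, let $h\ne1$ be bounded. Let $\mathcal H$ consist of $\langle h\rangle$ and conjugacy representatives of the intact page groups, the binding groups, and the boundary subgroups of broken pages. All these are bounded. By Theorem B,
$$\text{every finitely generated $\mathcal H$-rigid subgroup is bounded.}\tag{$*$}$$

Let $T$ be any $\mathcal H$-tree. By (S1), it determines a possibly empty multicurve $m_T(v)$ in each broken page $v$. Cut along these multicurves to get a book $S_T$. All its vertex groups are elliptic in $T$, and the two pages adjacent to a new binding fix different points of $T$. By Lemma 3.2,
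$$h\text{ has no axis in }S_T\text{ passing through a new binding.}\tag{$**$}$$

*Claim: if $v$ is broken, then $h$ is not a non-peripheral element of $G_v$, and $h$ has no axis in $S$ passing through $v$.*

Suppose otherwise. In the first case, let $\gamma$ be the axis of $h$ in $\widetilde\Sigma_v$. In the second, the two edges of the axis at $v$ determine two distinct boundary lines of $\widetilde\Sigma_v$; let $\gamma$ be their common perpendicular. By $(**)$, $\gamma$ crosses no lift of $m_T(v)$, for any $T$.

By (S2), some curve $c$ in $\Sigma_v$ crosses none of the multicurves $m_T(v)$. Then $c$ is elliptic in every $T$, so it is bounded by $(*)$. This is impossible in a broken page, and the claim follows.

If $h$ is hyperbolic in $S$, all pages on its axis are therefore intact, and the axis is unchanged in every $S_T$. For consecutive pages $v,v'$ on it, Lemma 3.2 shows that $\langle G_v,G_{v'}\rangle$ is elliptic in every $T$. By $(*)$, these pages are linked. So $h$ stabilises a block.

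Thus every bounded element is elliptic in $S^*$. By (E5), every bounded subgroup fixes a vertex of $S^*$. If this vertex is a broken page, the claim shows that the subgroup lies in a boundary subgroup. ∎

*Proof of Theorem A.* For a finite family $\mathcal H$ of bounded cyclic subgroups, take a relative Grushko decomposition
$$G=G_1*\dots*G_r*F_s.$$
Here the $G_j$ are non-trivial and relatively freely indecomposable, and each non-trivial member of $\mathcal H$ is conjugate into one of them. Choose $\mathcal H$ to minimise $r+2s$.

Then every non-trivial bounded element is conjugate into some $G_j$. To see this, add it to $\mathcal H$. By the Kurosh theorem and the uniqueness of Grushko decompositions, the $a$-th new factor is a free product of $r_a$ conjugates of old factors and a free group of rank $s_a$. The complexity drops by
$$\sum_a(r_a+2s_a-1).$$
Every term is non-negative. Minimality forces $r_a=1$ and $s_a=0$, so the factors are unchanged. By (E5), every non-trivial bounded subgroup is also conjugate into some $G_j$.

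An elementary factor is bounded: either it is non-cyclic, or it contains a non-trivial bounded element. Declare it intact.

A non-elementary factor has a book with bounded frame groups, by Proposition 3.1 and Theorem B. Take its splitting $S^*$, and declare blocks and bindings intact. For each boundary component of a broken page that carries no edge, attach a new intact vertex, with vertex group and edge group equal to the boundary subgroup.

Finally, join these graphs of groups by trivial edges to an intact vertex with trivial group, and add $s$ loops there. Proposition 5.1 gives the required properties. ∎

## 6. Pared 3-manifolds

Let $(M,P)$ be pared, with $\partial M\setminus P$ incompressible and $G=\pi_1M$ non-abelian. Then $G$ is freely indecomposable relative to the groups of the components of $P$.

We use the characteristic submanifold in the following standard form; see [Mo, §11] and [CM, Chapter 5]. Disjoint annuli cut $M$ into bindings, which are solid or thickened tori, and pages, which have non-abelian fundamental group. A page is a characteristic $I$-bundle or an acylindrical piece. Together with its frontier annuli and its part of $P$, it is a pared manifold.

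We absorb product regions into the bindings and insert a solid torus wherever two pages would meet. Thus every annulus separates a page from a binding. Up to isotopy, the window contains the $I$-bundle pages and collars of all frontier annuli, and misses the bindings with $kp\ge3$. We ignore collars of $P$, whose removal changes nothing.

The dual tree is a book, with the $I$-bundles as surface pages. Indeed, the edge groups at a page form a malnormal family. So a non-trivial element of $C_V$ fixes exactly the star of its binding, and its centraliser is that binding's stabiliser. The frame groups are bounded over $AH(M,P)$ by the first half of Thurston's theorem.

### Proof of Theorem C

Apply §5 to this book. Cutting along a two-sided curve adds a binding with $(k,p)=(2,1)$, and cutting along a one-sided curve adds one with $(k,p)=(1,2)$. Since block stabilisers are bounded, linking is an equivalence relation on the intact pages at each binding. Its classes give the required partitions.

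Pass to a subsequence that converges up to conjugacy on the finitely many conjugacy classes of groups listed in Proposition 5.1. This proves (1). The limits on non-elementary groups are discrete and faithful [J].

For (2), fix a binding $w$ with stabiliser $A=\pi_1V$ and edge group $C=\langle z\rangle$. The stabiliser in $A$ of a class is the intersection of $A$ with the stabiliser of its block. If $\langle G_v,A\rangle$ is bounded for every intact page $v$ at $w$, then $w$ is shared. When $p=1$ there is nothing to prove.

**Case 1: $V$ is a thickened torus.** Using unipotent lifts to $\mathrm{SL}_2(\mathbb C)$, write
$$\rho_i(a)=I+t_i(a)\,(\rho_i(z)-I)\qquad(a\in A).$$
Here $t_i:A\to\mathbb C$ is a homomorphism that does not change under conjugation, and $t_i(z)=1$.

If $w$ is not free, some block stabiliser contains $z$ and an element $a\in A\setminus C$. Its limit representation is faithful, so $t_i(a)$ is bounded. As $z$ is primitive in $A\cong\mathbb Z^2$, the group $\langle z,a\rangle$ has finite index. Thus $t_i$ is bounded on each element of $A$. The formula now shows that $\langle G_v,A\rangle$ is bounded for every intact $v$ at $w$. So $w$ is shared.

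**Case 2: $A=\langle c\rangle$ and $\ell_i(c)$ has a positive limit.** For an intact page $v$ at $w$, conjugate so that $\rho_i|G_v$ converges. Then $\rho_i(z)$ converges to a loxodromic. The element $\rho_i(c)$ has the same axis and bounded translation length, so it stays in a compact set. Again $w$ is shared.

**Case 3: $A=\langle c\rangle$ and $\ell_i(c)\to0$.** Suppose $w$ is not free. Then some block stabiliser contains an element $d\in A$ with $d^m=z$ and $m\ge2$. The limit of $d$ is parabolic, so $\operatorname{tr}^2\rho_i(d)\to4$.

Apply Lemma 4.1 with $\lambda_i=1$. The binding $w$ is thin. Let $u$ be a neighbour of $w$ in $S''$, and put $K=G_u$. Then $K$ is non-elementary and $K\cap A=C$. We may assume that $\sigma_i|K$ converges.

Since $\alpha_i(d)$ is conjugate to $d$, we can lift $\sigma_i(d)$ to matrices $D_i$ with trace tending to $2$. By Cayley–Hamilton,
$$D_i^m=a_iD_i+b_iI,\qquad a_i\to m,\quad b_i\to1-m.$$
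The matrices $D_i^m$ are bounded, so the $D_i$ are too. A subsequence of $\sigma_i$ therefore converges on $L=\langle K,d\rangle$ to a discrete faithful representation $\sigma$.

Call the following subgroups of $L$, and their conjugates in $L$, *marked*: the intersections of $L$ with the groups of bindings adjacent to $u$, and the conjugates of groups of components of $P$ that lie in $K$. They are elliptic in $S''$ and are maximal parabolic subgroups under $\sigma$. By the relative core theorem [Mc], $\mathbb H^3/\sigma(L)$ has an irreducible compact core $N$ in which they are carried by disjoint annuli and tori $P'\subset\partial N$.

The group $L$ is freely indecomposable relative to the marked subgroups. Indeed, $K$ is elliptic in any such free splitting, since otherwise we could refine $S''$ at $u$ and split $G$ freely relative to $P$. The element $d$ is also elliptic. As $1\ne d^m\in K$, it fixes the same vertex as $K$.

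On the other hand, $L$ acts without a fixed point on the subtree $L\cdot[u,w]$, with edge stabilisers conjugate to $C$ and with the marked subgroups elliptic. By [CS, Proposition 2.3.1], $N$ contains a two-sided incompressible surface that is not boundary-parallel, misses $P'$, and has fundamental group conjugate into $C$. By the previous paragraph it is not a disc, so it is an annulus.

Let $\beta$ be a boundary curve of this annulus, and let $\delta$ be the core of the annulus of $P'$ carrying $L\cap A$. They lift to disjoint simple closed curves on the boundary of the cover of $N$ with group $L\cap A\cong\mathbb Z$. By [Mc], these lifts lie on the boundary of a compact core of that cover, which we may take to be a solid torus. Both are essential, so they are parallel. But $\delta$ generates $L\cap A$, whereas $\beta$ lies in the proper subgroup $C$. This contradiction shows that $w$ is free. ∎

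### Comparison with Ohshika's theorem

At either kind of binding, the classes project to a partition of the frontier annuli that meet intact pages. Shuffle $M$ so that each part is consecutive. At a free binding, a class contains at most one lift of each annulus. Changing the attaching paths by elements of $\pi_1V$ makes these lifts consecutive as well, and this specifies the identification of fundamental groups.

Now remove the broken pages, slightly shrunk. At a free binding, cut off each part by an embedded annulus. At a shared binding, separate the parts by annuli running from the boundary to the core circle or to the torus of $P$, and regard a neighbourhood of that circle or torus as belonging to every piece. The resulting pieces carry exactly the convergent subgroups.

This is the description in [O, Theorem 0.2], except that the arXiv version of [O] allows sharing only in solid tori. It must be allowed in thickened tori too.

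**Example 6.1.** Let $P=T^2\times\{0\}\subset T^2\times[0,1]$. Attach two thickened one-holed tori $\Sigma_j\times I$ along parallel essential annuli in $T^2\times\{1\}$, with core $z$. Put $A=\pi_1T^2$.

Let $\tau$ be conjugation by $z$ on $\pi_1\Sigma_1$ and the identity on $A$ and $\pi_1\Sigma_2$. For $\rho\in AH(M,P)$, the sequence $\rho\circ\tau^i$ is constant up to conjugacy on each $K_j=\langle\pi_1\Sigma_j,A\rangle$. It diverges on $G=\langle K_1,K_2\rangle$, as shown in the proof below.

In a splitting along embedded annuli, $A\cong\mathbb Z^2$ fixes at most one vertex. If $K_1$ and $K_2$ were both carried by pieces, they would therefore fix the same vertex, and so would $G$. Hence no shuffle followed by cuts along embedded annuli describes this sequence.

### Proof of Theorem D

**Sufficiency.** Suppose every binding satisfies the condition. The bindings added in Theorem C satisfy it too. Call a class *large* if it contains at least two pages.

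Each binding of $\widetilde M$ has at most one large class. If $p=1$ and $k\le3$, this holds because there are at most three adjacent pages. If $k=1$, then $\pi_1V/C_V$ acts simply transitively on the adjacent pages. By Theorem C(2), there is then either a single class or no large class.

Let $X$ consist of the broken pages, shrunk away from their vertical boundaries, and collars of those frontier annuli whose lifts lead to intact pages outside the large class. This is a sub-bundle of the window. A binding of $\widetilde M$ remains joined exactly to the pages of its large class, if it has one.

The stabilisers of the components of $\widetilde M\setminus\widetilde X$ are therefore the block stabilisers, the groups of the bindings with no large class, and the groups of annuli of $P$ in broken pages. Theorem C(1) gives (T).

**Necessity.** Suppose a binding $V$ has $k\ge4$, or has $k\ge2$ and $p\ge2$. Let $w$ be a corresponding vertex of the dual tree, and write $C_V=\langle z\rangle$. Each frontier annulus of $V$ has $p$ lifts at $w$. So we can choose a set $\mathcal D$ of frontier annuli and four distinct pages $v_1,\dots,v_4$ at $w$, such that $v_1,v_2$ are attached along lifts of annuli in $\mathcal D$ and $v_3,v_4$ are not.

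Let $\tau$ be the product of the Dehn twists by $z$ along the annuli in $\mathcal D$, based in $V$. Since $\pi_1V$ is abelian, $\tau$ is conjugation by $z$ on $K_1=\langle G_{v_1},G_{v_2}\rangle$ and the identity on $K_2=\langle G_{v_3},G_{v_4}\rangle$. Choose $\rho\in AH(M,P)$, which exists by hyperbolisation, and put $\rho_i=\rho\circ\tau^i\in AH(M,P)$. This sequence is constant up to conjugacy on $K_1$ and on $K_2$.

No subsequence converges on $\langle K_1,K_2\rangle$. Otherwise there would be points $x_i$ moved a bounded distance by the generators of both groups under $\rho_i$. The displacement function of a non-elementary discrete group is proper. So both $x_i$ and $\rho(z)^{-i}x_i$ would stay in a compact set, contradicting discreteness.

Suppose (T) held, with sub-bundle $X$. Each $K_j$ would stabilise a component $Y_j$ of $\widetilde M\setminus\widetilde X$. The pieces of $\widetilde M$ that meet $Y_1$ span a $K_1$-invariant subtree. This subtree contains the unique fixed vertices $v_1$ and $v_2$ of $G_{v_1}$ and $G_{v_2}$, so it contains $w$. Since $X$ misses $V$, the component $Y_1$ contains the whole lift $\widetilde V$ corresponding to $w$.

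The same holds for $Y_2$. Thus $Y_1=Y_2$, and (T) would give convergence on $\langle K_1,K_2\rangle$. This is a contradiction. ∎

## References

- [BBCM] J. Brock, K. Bromberg, R. Canary, Y. Minsky, *Windows, cores and skinning maps*, Ann. Sci. Éc. Norm. Supér. 53 (2020).
- [Be] M. Bestvina, *Degenerations of the hyperbolic space*, Duke Math. J. 56 (1988).
- [BF] M. Bestvina, M. Feighn, *Stable actions of groups on real trees*, Invent. Math. 121 (1995).
- [BMNS] J. Brock, Y. Minsky, H. Namazi, J. Souto, *Bounded combinatorics and uniform models for hyperbolic 3-manifolds*, J. Topol. 9 (2016).
- [Bo1] B. Bowditch, *Discrete parabolic groups*, J. Differential Geom. 38 (1993).
- [Bo2] B. Bowditch, *Geometrical finiteness with variable negative curvature*, Duke Math. J. 77 (1995).
- [CM] R. Canary, D. McCullough, *Homotopy equivalences of 3-manifolds and deformation theory of Kleinian groups*, Mem. Amer. Math. Soc. 172 (2004).
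- [CMT] R. Canary, Y. Minsky, E. Taylor, *Spectral theory, Hausdorff dimension and the topology of hyperbolic 3-manifolds*, J. Geom. Anal. 9 (1999).
- [CS] M. Culler, P. Shalen, *Varieties of group representations and splittings of 3-manifolds*, Ann. of Math. 117 (1983).
- [FP] K. Fujiwara, P. Papasoglu, *JSJ-decompositions of finitely presented groups and complexes of groups*, Geom. Funct. Anal. 16 (2006).
- [G] V. Guirardel, *Approximations of stable actions on $\mathbb R$-trees*, Comment. Math. Helv. 73 (1998), 89–121.
- [GL] V. Guirardel, G. Levitt, *JSJ decompositions of groups*, Astérisque 395 (2017).
- [J] T. Jørgensen, *On discrete groups of Möbius transformations*, Amer. J. Math. 98 (1976).
- [L] C. Lecuire, *The double limit theorem and its legacy*, arXiv:2111.13002.
- [Mc] D. McCullough, *Compact submanifolds of 3-manifolds with boundary*, Quart. J. Math. Oxford 37 (1986).
- [Mo] J. Morgan, *On Thurston's uniformization theorem for three-dimensional manifolds*, in *The Smith Conjecture*, Academic Press, 1984.
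- [MS1] J. Morgan, P. Shalen, *Valuations, trees, and degenerations of hyperbolic structures I*, Ann. of Math. 120 (1984).
- [MS3] J. Morgan, P. Shalen, *Degenerations of hyperbolic structures III*, Ann. of Math. 127 (1988).
- [O] K. Ohshika, *Thurston's broken windows only theorem revisited*, arXiv:2306.10254.
- [P] F. Paulin, *Topologie de Gromov équivariante, structures hyperboliques et arbres réels*, Invent. Math. 94 (1988).
- [T2] W. Thurston, *Hyperbolic structures on 3-manifolds II*, arXiv:math/9801045.
- [T3] W. Thurston, *Hyperbolic structures on 3-manifolds III*, arXiv:math/9801058.
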